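\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\id}{\mathbf{1}}

\begin{document}

\title[Mean conservation for nodal domains]{A short proof of the mean conservation criterion for nodal domains of Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beliaev, Muirhead and Wigman proved that the limit connectivity measure of a stationary Gaussian field has mean $2$ if and only if its nodal domains do not percolate. We give a short proof under the same hypotheses: we count each edge of the nesting graph at its inner endpoint, and pass to the limit by monotone convergence. The mean turns out to be $2(1-\theta)$, where $\theta$ is the proportion of bounded domains that have an unbounded neighbour. The argument also gives the existence of the limit measure and the formula for the mean nodal volume.
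\end{abstract}

\maketitle

\section{Introduction}

\subsection{The nesting graph and its connectivity measure}

Let $F:\R^d\to\R$, $d\ge2$, be a continuous centred stationary Gaussian field of unit variance, with spectral measure $\rho$. The connected components of $\{F\neq0\}$ are its \emph{nodal domains}, and those of $\{F=0\}$ are its \emph{nodal components}. A component \emph{borders} a domain if it lies in the boundary of that domain. The \emph{nesting graph} has the domains as vertices and the components as edges, each component joining the two domains that it borders.

Write $B(R)$ for the open ball of radius $R$ about the origin. Let $G(R)=(V(R),E(R))$ be the subgraph induced by the domains contained in $B(R)$, and put $\Nc(F;R)=|V(R)|$. Nazarov and Sodin \cite{NS} showed that, under the first three axioms below, the limit
\begin{equation}\label{eq:cNS}
c_{NS}=\lim_{R\to\infty}\frac{\E[\Nc(F;R)]}{\vol B(R)}
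\end{equation}
exists and is finite. (Finiteness is elementary: each bounded domain contains a critical point, and these have finite intensity.)

\begin{definition}[Axioms on the spectral measure]
$\,$
\begin{enumerate}
\item[$(\rho1)$] $\rho$ is non-atomic.
\item[$(\rho2)$] $\rho$ has a finite moment of some order $p>6$.
\item[$(\rho3)$] No hyperplane contains the support of $\rho$.
\item[$(\rho4)$] $c_{NS}>0$.
\end{enumerate}
\end{definition}

These are the hypotheses of \cite{BMW}, and we assume them throughout. The \emph{empirical connectivity measure} $\mu_R$ is the law of the degree in $G(R)$ of a uniformly chosen vertex of $G(R)$; we set $\mu_R=\delta_0$ if there is no vertex. The \emph{limit connectivity measure} is the deterministic probability measure $\mu=\mu_{\Gamma(F)}$ on $\Z_{\ge0}$ such that
\begin{equation}\label{eq:mu}
\Dc(\mu_R,\mu)\to0\quad\text{in probability as }R\to\infty,
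\end{equation}
where $\Dc$ is the total variation distance. Limit laws of this kind are due to Sarnak and Wigman \cite{SW}, who observed that the mean of the limit is at most $2$. The question is whether any of the mean is lost to vertices of large degree or to the boundary of the ball.

\subsection{Percolation and the mean connectivity}

Let $D_x$ be the nodal domain containing $x$, which is a.s.\ defined for each fixed $x$. The \emph{percolation probability} of $F$ is
\[
\Pc=\prob(D_0\text{ is unbounded}).
\]
We shall also need the constant
\begin{equation}\label{eq:cinf}
c_\infty=\E\left[\frac{1}{\vol D_0}\,;\ D_0\text{ is bounded and has an unbounded neighbour}\right],
\end{equation}
which is the number of such domains per unit volume.

\begin{theorem}\label{thm:conn}
Under $(\rho1)$--$(\rho4)$ the limit \eqref{eq:mu} exists, and
\begin{equation}\label{eq:main}
\sum_{k=0}^\infty k\,\mu(k)=2\left(1-\frac{c_\infty}{c_{NS}}\right).
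\end{equation}
This mean equals $2$ if and only if $\Pc=0$.
\end{theorem}

The last assertion is the main result of Beliaev, Muirhead and Wigman \cite[Theorem 1.3]{BMW}, and theirs is the only earlier proof we know. It estimates the contribution of the domains that meet the boundary of a large cube. This calls for a Kac--Rice bound on the faces of the cube, a bound on the density of small domains, the limit law for nodal volumes, and a covering argument by unit cubes. The proof below needs none of these estimates, and quotes no result of \cite{BMW} or \cite{SW}.

\subsection{The mean volume}

Let $\Nc(F,t;R)$ count the domains in $V(R)$ of volume less than $t$. Beliaev and Wigman \cite{BW} found a distribution function $\Psi$ such that, at its continuity points,
\begin{equation}\label{eq:Psi}
\frac{\Nc(F,t;R)}{c_{NS}\vol B(R)}\to\Psi(t)\quad\text{in mean.}
\end{equation}
The second main result of \cite{BMW}, Theorem 1.5 there, is a by-product of our argument.

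\begin{theorem}\label{thm:vol}
Assume $(\rho1)$--$(\rho4)$.
\begin{enumerate}[(a)]
\item We have $\displaystyle\int_0^\infty(1-\Psi(t))\,dt=\frac{1-\Pc}{c_{NS}}$.
\item Suppose also that $\prob\big(\Nc(F;R)<(c_{NS}-\epsilon)\vol B(R)\big)=o(R^{-d})$ for each $\epsilon>0$. Then
\[
\frac{\vol B(R)}{\Nc(F;R)}\,\id\{\Nc(F;R)>0\}\to\frac1{c_{NS}}\quad\text{in mean.}
\]
\end{enumerate}
\end{theorem}

\section{Outline of the paper}

\subsection{An application}

The Bargmann--Fock field, with covariance $e^{-|x-y|^2/2}$, satisfies $(\rho1)$--$(\rho4)$. It has $\Pc=0$ for $d=2$ \cite{Al,BG}. For $d\ge3$, Duminil-Copin, Rivera, Rodriguez and Vanneuville \cite[Theorem 1.1]{DRRV} have shown that an excursion set above a positive level percolates, so that $\Pc>0$. Its mean connectivity is therefore $2$ exactly when $d=2$, as predicted in \cite{BMW}.

\subsection{Outline of the proofs}

We rely on three classical facts.
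\begin{enumerate}[(A)]
\item \emph{Bulinskaya's lemma} \cite[Propositions 6.11--6.12]{AW}. Under $(\rho2)$--$(\rho3)$, almost surely $F$ is $C^3$ and $\nabla F\ne0$ at every zero of $F$.
\item \emph{Ergodicity} \cite[Appendix B]{NS}. Under $(\rho1)$, translations act ergodically on the law of $F$. Hence, by the mean ergodic theorem, the average of $H(F(x+\cdot))$ over $x\in B(R)$ converges in mean to $\E[H(F)]$ whenever $H(F)$ is integrable.
\item \emph{The Jordan--Brouwer theorem} (see e.g.\ \cite{Li}). The complement of a compact connected embedded hypersurface $\Sigma\subset\R^d$ without boundary has two components, a bounded \emph{inside} and an unbounded \emph{outside}, and $\Sigma$ is the boundary of both.
\end{enumerate}

\smallskip\noindent\textbf{Step 1.} We match each edge of $G(R)$ with its inner endpoint.

\begin{proposition}\label{prop:parent}
Almost surely the following hold.
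\begin{enumerate}[(a)]
\item The nodal domains and components form locally finite families. Each component borders exactly two domains. If it is compact, one of them lies inside it and the other outside.
\item Each bounded domain $D$ lies inside exactly one of the components that border it.
\item If bounded and unbounded domains both exist, then some bounded domain has an unbounded neighbour.
\end{enumerate}
\end{proposition}

We call the domain across the component in (b) the \emph{parent} $p(D)$ of $D$. The other neighbours of $D$ lie inside compact components, so they are bounded. Thus $D$ has an unbounded neighbour if and only if $p(D)$ is unbounded. Moreover, sending a compact component to the domain that it borders on the inside is a bijection onto the bounded domains. Therefore
\begin{equation}\label{eq:handshake}
\sum_{D\in V(R)}\deg_{G(R)}D=2|E(R)|=2\,\#\{D: D\cup p(D)\subseteq B(R)\}.
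\end{equation}

\smallskip\noindent\textbf{Step 2.} We find the density of any count that increases with the window of observation.

\begin{definition}[Weights]
A \emph{weight} assigns measurably a number $g_W(D)\ge0$ to the field $F$, a bounded nodal domain $D$ of $F$, and an open convex set $W\subseteq\R^d$, so that:
\begin{enumerate}[(i)]
\item $g_W(D)$ is unchanged when $F$, $D$ and $W$ are translated together;
\item $g_W(D)=0$ unless $D\subseteq W$;
\item $g_W(D)$ is non-decreasing in $W$, and equals $g(D):=g_{\R^d}(D)$ once $W$ contains a ball $B(r)$, with $r$ depending on $F$ and $D$.
\end{enumerate}
We write
\[
S_R(g)=\frac1{\vol B(R)}\sum_D g_{B(R)}(D),\qquad
I[g]=\E\left[\frac{g(D_0)}{\vol D_0}\,;\ D_0\text{ is bounded}\right].
\]
\end{definition}

\begin{proposition}\label{prop:avg}
For every weight, $\E[S_R(g)]\to I[g]\in[0,\infty]$ as $R\to\infty$. If $I[g]<\infty$, then $S_R(g)\to I[g]$ in mean.
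\end{proposition}

\smallskip\noindent\textbf{Step 3.} We apply Proposition \ref{prop:avg} to the two ends of \eqref{eq:handshake}. This gives \eqref{eq:main}, and Proposition \ref{prop:parent}(c) decides when $c_\infty$ vanishes.

\smallskip
The ideas behind these steps are not new. Weighting the domain of the origin by its reciprocal volume is the usual way of counting percolation clusters \cite[Chapter 4]{Gr}, and Nazarov and Sodin record the identity $c_{NS}=\E[1/\vol D_0]$ in \cite[\S1.1.3]{NS}. Charging each edge to the endpoint farther from infinity is the mass transport argument showing that a one-ended unimodular tree has expected degree $2$; see Aldous and Lyons \cite[\S6]{AL}. Sarnak and Wigman \cite{SW} likewise attach a rooted tree to each nodal component. Finally, \cite[\S4]{BMW} uses monotone convergence along dyadic cubes, and \cite[Lemma 3.4]{BMW} plays the role of Proposition \ref{prop:parent}(c). Our contribution is to combine these ideas so that no boundary term has to be estimated.

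Step 1 is carried out in Section \ref{s:top}, and Steps 2 and 3 in Section \ref{s:lim}. Section \ref{s:emp} contains the proof of Theorem \ref{thm:vol}(b).

\section{Analysis of the outer boundaries}\label{s:top}

\begin{proof}[Proof of Proposition \ref{prop:parent}]
(a) By (A) and the implicit function theorem, each zero of $F$ has a neighbourhood $U$ which the nodal set cuts, along a connected hypersurface, into two connected halves where $F>0$ and $F<0$. This gives local finiteness. It also shows that each zero lies in the closure of exactly two domains, and that this pair is locally constant on the nodal set, hence constant on each component $\Sigma$. If $\Sigma$ is compact and $U$ is taken around a point of $\Sigma$, then by (C) both sides of $\Sigma$ meet $U$. So the two halves of $U$, and the domains containing them, lie on different sides.

(b) Let $x$ be a point of $\overline D$ farthest from the origin; it is a zero of $F$. Let $\Sigma$ be any component bordering $D$. It is contained in $\overline D$, so it is compact. The ray $\{tx:t>1\}$ misses $\overline D$, and therefore lies outside $\Sigma$.

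If $x\notin\Sigma$, then $x$ is outside $\Sigma$, and so is $D$, because $x\in\overline D$. If $x\in\Sigma$, then the domain that $\Sigma$ borders on the outside contains $tx$ for $t>1$ close to $1$. That domain is not $D$, so $D$ lies inside $\Sigma$. Hence the component through $x$ is the only one with the required property.

(c) Take the union of the closures of the bounded domains, and the corresponding union for the unbounded domains. These two sets are non-empty, are closed by local finiteness, and cover $\R^d$. They therefore share a point. The nodal component through that point borders a bounded domain and an unbounded one.
\end{proof}

\section{The means of the limit distributions}\label{s:lim}

\begin{proof}[Proof of Proposition \ref{prop:avg}]
Spread the weight of each domain uniformly over it: put $h_x(W)=g_W(D_x)/\vol D_x$ if $x$ lies in a bounded domain, and $h_x(W)=0$ otherwise. By (ii),
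\begin{equation}\label{eq:spread}
S_R(g)=\frac1{\vol B(R)}\int_{B(R)}h_x(B(R))\,dx.
\end{equation}
By (i) and stationarity, $\E[h_x(W)]=\E[h_0(W-x)]$. Substituting $x=Ru$ and writing $B=B(1)$, we get
\[
\E[S_R(g)]=\frac1{\vol B}\int_B\E\big[h_0\big(R(B-u)\big)\big]\,du.
\]
For $u\in B$ the set $B-u$ is a convex neighbourhood of the origin, so $R(B-u)$ increases to $\R^d$ as $R\to\infty$. By (iii) and monotone convergence, $\E[S_R(g)]\to\E[h_0(\R^d)]=I[g]$.

Now let $I[g]<\infty$, and let $A_R$ be the average of $h_x(\R^d)$ over $x\in B(R)$. Then $A_R\to I[g]$ in mean by (B). Also $S_R(g)\le A_R$ by \eqref{eq:spread}, so $\E|A_R-S_R(g)|=I[g]-\E[S_R(g)]\to0$.
\end{proof}

For a bounded domain $D\subseteq W$, let $\deg_WD$ be the number of edges joining $D$ to bounded domains contained in $W$. For $D\not\subseteq W$, put $\deg_WD=0$. Write $\deg D=\deg_{\R^d}D$, which is finite by local finiteness. Each of the following is a weight, where we give the formula for $D\subseteq W$ and take the value $0$ otherwise:\footnote{Measurability is routine. The set of $(f,x,y)\in C^1(\R^d)\times\R^d\times\R^d$ such that $x$ and $y$ lie in one nodal domain of $f$ is open. Volume, boundedness, inclusion in $W$ and adjacency are expressed through this relation by integration and by quantifying over rational points. So are degrees and parents: by Section \ref{s:top}, $D$ shares just one component with each neighbour, and $p(D)$ is the only neighbour that reaches farther from the origin than $D$.}
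\[
1,\qquad \id\{\deg_WD\ge k\},\qquad \deg_WD,\qquad \id\{p(D)\text{ is bounded},\ p(D)\subseteq W\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:conn}]
Proposition \ref{prop:avg} for the first weight, compared with \eqref{eq:cNS}, shows that $I[1]=c_{NS}\in(0,\infty)$ and that
\begin{equation}\label{eq:lln}
\Nc(F;R)/\vol B(R)\to c_{NS}\quad\text{in mean.}
\end{equation}
Hence
\[
\mu(k):=I[\id\{\deg D=k\}]/c_{NS}
\]
defines a probability measure on $\Z_{\ge0}$, whose mean is $I[\deg]/c_{NS}$. The second weight and \eqref{eq:lln} give $\mu_R([k,\infty))\to\mu([k,\infty))$ in probability for each $k$, and so $\mu_R(k)\to\mu(k)$ in probability. As $\Dc(\mu_R,\mu)=\sum_k(\mu(k)-\mu_R(k))^+$, dominated convergence yields \eqref{eq:mu}.

The two ends of \eqref{eq:handshake} are the sum of the third weight and twice the sum of the fourth. Divide by $\vol B(R)$, take expectations, and let $R\to\infty$. By Proposition \ref{prop:avg},
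\[
I[\deg]=2\,I[\id\{p(D)\text{ is bounded}\}]=2(c_{NS}-c_\infty).
\]
This is \eqref{eq:main}.

It remains to see that $c_\infty=0$ if and only if $\Pc=0$. Every domain contains a rational point. So, by stationarity, a domain with a given translation-invariant property exists with positive probability if and only if $D_0$ has that property with positive probability. If $\Pc=0$, then a.s.\ there is no unbounded domain, and $c_\infty=0$. If $\Pc>0$, then an unbounded domain exists a.s.\ by ergodicity, while a bounded one exists with positive probability by $(\rho4)$. By Proposition \ref{prop:parent}(c), with positive probability some bounded domain has an unbounded neighbour. Hence the event in \eqref{eq:cinf} has positive probability, and $c_\infty>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vol}(a)]
Proposition \ref{prop:avg} for the weight $\id\{D\subseteq W,\ \vol D<t\}$ identifies the limit in \eqref{eq:Psi} as $I[\id\{\vol D<t\}]/c_{NS}$. Since $I[1]=c_{NS}$, it follows that
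\[
c_{NS}\int_0^\infty(1-\Psi(t))\,dt=\int_0^\infty I[\id\{\vol D\ge t\}]\,dt=I[\vol].
\]
By the definition of $I$, the last quantity is $\prob(D_0\text{ is bounded})=1-\Pc$.
\end{proof}

\begin{remark}
We have followed \cite{BMW} in measuring degrees within $G(R)$. In \cite{SW} the connectivity of $D$ is instead the number of all its boundary components,
\[
m(D)=\deg D+\id\{p(D)\text{ is unbounded}\}.
\]
The weights $\id\{D\subseteq W,\ m(D)\ge k\}$ show, as above, that $m$ has a limit law, with mean $I[m]/c_{NS}=2-c_\infty/c_{NS}$. So the criterion $\Pc=0$ holds for this convention as well. The proofs are also unchanged if $B(R)$ is replaced by the cube $(-R,R)^d$.
\end{remark}

\section{Convergence of the empirical mean volume}\label{s:emp}

This part is elementary, and we argue essentially as in \cite[\S5]{BMW}.

\begin{proof}[Proof of Theorem \ref{thm:vol}(b)]
Let $X_R$ be the random variable in the statement. By \eqref{eq:lln}, $X_R\to1/c_{NS}$ in probability. On the event $\{\Nc(F;R)\ge\frac12c_{NS}\vol B(R)\}$ we have $X_R\le2/c_{NS}$, so this event contributes $o(1)$ to $\E|X_R-1/c_{NS}|$ by bounded convergence. Its complement has probability $o(R^{-d})$, and $X_R\le\vol B(R)$ always, so the complement contributes $o(1)$ too.
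\end{proof}

\end{document}
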